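\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[centering,width=6in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\pb}{\boldsymbol p}
\newcommand{\hmu}{\widehat\mu}
\newcommand{\tB}{\widetilde B}
\newcommand{\tL}{\widetilde L}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Projections of homogeneous self-affine measures]{On the Rajchman property of projections of homogeneous self-affine measures}
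\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Self-affine measures, Rajchman property, projections, Pisot tuples, subspace theorem, undecidability}
\subjclass[2020]{Primary 28A80, 42A38; Secondary 11J87, 03D35}

\begin{document}

\begin{abstract}
Feng and Yi determined which homogeneous self-affine measures are Rajchman. We solve the same problem for the projection of such a measure onto any algebraic subspace, invariant or not, and for every strictly positive probability vector. Their theorem is the case of the whole space. Examples show that algebraicity cannot be dropped, and that in the integral case our criterion cannot be replaced by singularity. We also prove that the integral case is algorithmically undecidable, already for a line in $\R^3$.
\end{abstract}

\maketitle

\section{Introduction}

A Borel probability measure $\nu$ on $\R^d$ is called \emph{Rajchman} if its Fourier transform $\widehat\nu(\xi)=\int e^{2\pi i\ip\xi x}\,d\nu(x)$ vanishes at infinity. Let $P_V$ be the orthogonal projection onto a nonzero linear subspace $V$. The Fourier transform of $P_V\nu$ is the restriction of $\widehat\nu$ to $V$. So to ask which projections of $\nu$ are Rajchman is to ask along which subspaces $\widehat\nu$ decays. We treat this question for homogeneous self-affine measures.

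Throughout, $\Phi=\{Ax+a_\ell\}_{\ell=1}^m$ is an iterated function system (IFS) on $\R^d$, where $A\in GL_d(\R)$ has spectral radius less than $1$, and $\pb=(p_\ell)_{\ell=1}^m$ is a strictly positive probability vector. The associated \emph{homogeneous self-affine measure} $\mu$ is the law of $\sum_{n\ge0}A^nX_n$, where the $X_n$ are independent and equal $a_\ell$ with probability $p_\ell$. We always assume that $\Phi$ is \emph{affinely irreducible}, meaning that $\mu$ is not carried by an affine hyperplane. A translation does not change $|\hmu|$, so we also assume that $a_1=0$. With $B=(A^\top)^{-1}$ we have
\begin{equation}\label{e-prod}
\hmu(\xi)=\prod_{n\ge0}H(B^{-n}\xi),\qquad H(\xi)=\sum_{\ell=1}^mp_\ell e^{2\pi i\ip\xi{a_\ell}}.
\end{equation}

\subsection{Background}\label{S-back}
By the work of Erd\H os \cite{Er} and Salem \cite{Sa}, the Bernoulli convolution with ratio $\lambda$ is non-Rajchman exactly when $1/\lambda$ is a Pisot number other than $2$. The self-similar systems that admit a non-Rajchman measure were identified by Li and Sahlsten \cite{LS1}, Br\'emont \cite{Br} and Rapaport \cite{Ra}. For self-affine measures, decay was proved in \cite{LS2} for proximal and totally irreducible linear parts, and in \cite{So} for almost every diagonal $A$.

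Feng and Yi \cite{FY} settled the homogeneous case. They call $\Phi$ a \emph{generalized Pisot IFS of type I} if $B$ has eigenvectors $\zeta_1,\dots,\zeta_k$ with the following properties. The eigenvalues $\beta_j$ are distinct algebraic integers; they have further conjugates, all of modulus less than $1$; and $\ip{\zeta_j}{a_\ell}=P_\ell(\beta_j)$ for some $P_\ell\in\Z[x]$. An \emph{integral factor} of $\Phi$ is an IFS with integer translations and integer inverse matrix which is conjugate to the projection of $\Phi$ onto a $B$-invariant subspace.

\begin{thm}[{\cite[Theorem 1.8]{FY}}]\label{thm-FY}
The measure $\mu$ is non-Rajchman exactly when $\Phi$ is a generalized Pisot IFS of type I, or some integral factor of $\Phi$ has a singular self-affine measure for the weights $\pb$.
\end{thm}

This theorem also covers projections onto invariant subspaces, as these are again self-affine. Other projections are in general not self-affine, and the closest earlier results concern products of two Bernoulli convolutions whose ratios are reciprocals of Pisot numbers. Suppose the two ratios have incommensurable logarithms. Answering a question of Salem, Senge and Straus \cite{SS} proved that the projection onto the diagonal is Rajchman. Nazarov, Peres and Shmerkin \cite[Section 4]{NPS} showed that the projections onto a dense $G_\delta$ set of lines are nevertheless non-Rajchman. An algebraic classification therefore needs an arithmetic hypothesis on $V$.

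\subsection{Statement of the main results}
\begin{defn}
A vector is \emph{$\Phi$-algebraic} if it is a linear combination of the vectors $A^na_\ell$, $n\ge0$, with real algebraic coefficients. A subspace $V$ is \emph{algebraic} if $V^\perp$ is spanned by $\Phi$-algebraic vectors.
\end{defn}

The space $\R^d$ is algebraic for every $\Phi$. If $A$ and the $a_\ell$ have algebraic entries, then $V$ is algebraic exactly when it has a basis with algebraic coordinates.

For an eigenvalue $\beta$ of $B$, let $\pi_\beta$ be the spectral projection of $\C^d$ onto the generalized eigenspace of $\beta$. Write $\|t\|_\Z$ for the distance from $t$ to $\Z$.

\begin{defn}
We call $\eta\in\R^d$ a \emph{Pisot vector} if
\[
\sum_{n\ge0}\|\ip{B^n\eta}{a_\ell}\|_\Z^2<\infty\qquad(1\le\ell\le m),
\]
and an \emph{integral vector} if these sums are all zero. The Pisot vectors form a group $\cP$. A nonzero $\eta\in\cP$ is \emph{of type I} if every $\beta$ with $\pi_\beta\eta\ne0$ has a Galois conjugate of modulus less than $1$.
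\end{defn}

Put two eigenvalues $\beta,\beta'$ in the same \emph{class} if $\beta^a=\beta'^{\,b}$ for some positive integers $a,b$. For a set $D$ of eigenvalues let $\pi_D=\sum_{\beta\in D}\pi_\beta$. Call $\beta$ \emph{special} if $\beta^a\in\Z$ or $\beta^a+\beta^{-a}\in\Z$ for some integer $a\ge1$. This depends only on the class of $\beta$. Let $L$ be the real nilpotent matrix, commuting with $B$, such that $B\pi_\beta=\beta e^L\pi_\beta$ for all $\beta$, and set
\[
N=\sum_{\beta\text{ not special}}\frac{L\pi_\beta}{\log|\beta|}.
\]
Note that $N=0$ when $A$ is diagonalizable over $\C$.

\begin{defn}
Let $\cP(V)$ be the group of all $\eta\in\cP$ such that
\begin{equation}\label{e-PV}
N^i\pi_\kappa\eta\in V_\C\qquad\text{for every class $\kappa$ and every }i\ge0,
\end{equation}
where $V_\C$ is the complex span of $V$. In particular $\cP(V)\subset V$ and $\cP(\R^d)=\cP$.
\end{defn}

Our first result extends \cite[Theorem 1.7]{FY}, which is the case $V=\R^d$.

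\begin{thm}\label{thm-exist}
Let $V$ be algebraic. Then $P_V\mu$ is non-Rajchman for some $\pb$ if and only if $\cP(V)\ne\{0\}$. In that case it is non-Rajchman for all $\pb$ outside finitely many proper affine subspaces of the probability simplex.
\end{thm}

To treat every $\pb$ we need one more notion.

\begin{defn}
A sequence $(n_{1,k},\dots,n_{J,k})_{k\ge1}$ of integer tuples is \emph{separated} if $n_{j,k}\to\infty$ and $|n_{i,k}-n_{j,k}|\to\infty$ for $i\ne j$, as $k\to\infty$. A tuple $(\eta_1,\dots,\eta_J)$ of nonzero Pisot vectors, $J\ge1$, is a \emph{$V$-chain} if for some separated sequence
\[
B^{n_{1,k}}\eta_1+\dots+B^{n_{J,k}}\eta_J\in V\qquad\text{for all }k.
\]
The chain is \emph{linear} if one can take $n_{j,k}=t_jk$ with distinct positive integers $t_j$.
\end{defn}

The following is our main result.

\begin{thm}\label{thm-main}
Let $V$ be algebraic. Then $P_V\mu$ is non-Rajchman if and only if {\rm(i)} or {\rm(ii)} holds:
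\begin{itemize}
\item[(i)] $\cP(V)$ contains a vector of type I;
\item[(ii)] there is a $V$-chain of integral vectors $\eta_j$ with $\hmu(\eta_j)\ne0$ for all $j$.
\end{itemize}
Furthermore:
\begin{itemize}
\item[(a)] If $W=\operatorname{span}_\R\cP(V)$ is invariant under a power of $B$, then {\rm(ii)} may be replaced by the condition that $W\ne\{0\}$ and $P_W\mu$ is singular.
\item[(b)] If no special eigenvalue of $B$ has a nontrivial Jordan block, then the chain in {\rm(ii)} may be required to be linear.
\end{itemize}
\end{thm}

For $V=\R^d$, part (a) gives Theorem~\ref{thm-FY}; see Remark~\ref{rem-FY}. If $A$ is a similarity, then (a) applies to every algebraic $V$, because some power of $B$ is scalar on each $\pi_\kappa\C^d$. In general the special eigenvalues make a real difference. For instance, the law of $\sum\pm n\beta^{-n}$ is non-Rajchman for the golden ratio, but Rajchman for every Pisot number of degree at least $3$ (Example~\ref{ex-jordan}). We also obtain an extension of the Senge--Straus theorem.

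\begin{cor}
Let $\mu_1,\dots,\mu_s$ be homogeneous self-affine measures on $\R^d$ as above, whose matrices $A_1,\dots,A_s$ and translations have algebraic entries. Suppose there is no relation $\lambda_1^{n_1}=\dots=\lambda_s^{n_s}$ with $\lambda_i$ an eigenvalue of $A_i$ and integers $n_i\ge1$. Then $\mu_1*\dots*\mu_s$ is Rajchman.
\end{cor}
\begin{proof}
Apply Theorem~\ref{thm-exist} to $\mu_1\times\dots\times\mu_s$ and the diagonal $V\subset(\R^d)^s$. One of the $s$ blocks of $\pi_\kappa\eta$ always vanishes, so $\pi_\kappa\eta\in V_\C$ forces $\pi_\kappa\eta=0$. Hence $\cP(V)=\{0\}$.
\end{proof}

One might hope to remove the hypothesis in (a). This is impossible, by Example~\ref{ex-sing}, although we do not know such an example with $A$ diagonalizable. One might also hope for a finite test for (ii), like the one for integral self-affine measures in \cite[Proposition 8.1]{FY}. Our third result rules this out.

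\begin{thm}\label{thm-undec}
No algorithm solves the following problem. The input is a prime $b$ and a strictly positive probability vector with algebraic entries, indexed by
\[
D_b=\{0,\dots,b-1\}\times\{0,\dots,b^2-1\}\times\{0,\dots,b^3-1\}.
\]
The question is whether $P_V\mu$ is Rajchman, where $A=\operatorname{diag}(b^{-1},b^{-2},b^{-3})$, the translations run over $D_b$, and $V=\R(1,1,1)$.
\end{thm}

\subsection{About the proofs}
For $\eta\in\cP$ put
\[
F(\eta)=\prod_{n\in\Z}|H(B^n\eta)|.
\]
We derive Theorems~\ref{thm-exist} and~\ref{thm-main} from three statements. The first describes all sequences of frequencies along which $\hmu$ does not decay.

\begin{thm}\label{thm-freq}
Let $J\ge0$, let $\eta_1,\dots,\eta_J\in\cP\setminus\{0\}$, let $(n_{j,k})$ be separated and let $\zeta_k\to\zeta$ in $\R^d$. Then the vectors
\begin{equation}\label{e-form}
\xi_k=\sum_{j=1}^JB^{n_{j,k}}\eta_j+\zeta_k
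\end{equation}
satisfy $|\hmu(\xi_k)|\to|\hmu(\zeta)|F(\eta_1)\cdots F(\eta_J)$. Conversely, every sequence $(\xi_k)$ with $\inf_k|\hmu(\xi_k)|>0$ has a subsequence of this form.
\end{thm}

\begin{thm}\label{thm-dioph}
Let $V$ be algebraic, let $\eta_1,\dots,\eta_J\in\cP$ and let $(n_{j,k})$ be separated. If $\xi_k=\sum_jB^{n_{j,k}}\eta_j$ stays within bounded distance of $V$, then $\xi_k\in\cP(V)$ for infinitely many $k$. If moreover no special eigenvalue has a nontrivial Jordan block, then there are integers $c_j$ and distinct positive integers $t_j$ with $\sum_jB^{c_j+t_jn}\eta_j\in V$ for all $n\ge0$.
\end{thm}

\begin{thm}\label{thm-chain}
If $\cP(V)\ne\{0\}$, then a $V$-chain exists. If $\cP(V)$ contains a vector of type I, then for every $\pb$ there is a $V$-chain with $F(\eta_j)>0$ for all $j$.
\end{thm}

For Bernoulli convolutions sampled along arithmetic progressions, expansions like \eqref{e-form} and the product formula for the limit are due to Sarnak \cite{Sar} and to Sidorov and Solomyak \cite{SiSo}. We find the leading term by Salem's compactness argument, as in \cite[Proposition 5.4]{FY}, then subtract it and repeat.

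The idea of applying Diophantine approximation to such expansions comes from \cite{SS}. For Theorem~\ref{thm-dioph} we use Evertse's consequence of the subspace theorem. The main difficulty lies in the Jordan blocks, which make the exponents $n_{j,k}$ occur as coefficients too. We show that a cancellation would make an exponent algebraic over two linearly disjoint fields, unless the eigenvalue is special. For special eigenvalues such cancellations do occur, and we produce them with towers of exponentials.

The second assertion of Theorem~\ref{thm-chain} extends \cite[Theorem 1.13]{FY}. Our argument is different: we count zeros of $H$ along the integer multiples of a vector of type I.

\subsection{Organization of the paper}
Section~\ref{S-pre} contains notation and elementary estimates, and Section~\ref{S-pisot} describes the Pisot vectors. Theorems~\ref{thm-freq}, \ref{thm-dioph} and~\ref{thm-chain} are proved in Sections~\ref{S-freq}--\ref{S-chain} and combined in Section~\ref{S-main}. Section~\ref{S-undec} treats undecidability, and Section~\ref{S-ex} contains the examples.

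\section{Preliminaries}\label{S-pre}

\subsection{Notation}
We extend $\ip\cdot\cdot$ bilinearly to $\C^d$. The absolute logarithmic Weil height is denoted by $h$; see \cite[Chapter 1]{BG} for its basic properties. Two numbers $\gamma,\gamma'$ are \emph{multiplicatively independent} if $\gamma^a\gamma'^{\,b}\ne1$ for all $(a,b)\in\Z^2\setminus\{0\}$. Put
\[
\rho(\xi)=\Big(\sum_{\ell=1}^m\|\ip\xi{a_\ell}\|_\Z^2\Big)^{1/2}\qquad(\xi\in\R^d).
\]
This function is continuous, even and subadditive, and $\rho(\xi)=O(|\xi|)$.

\subsection{Elementary estimates}
By affine irreducibility and the Cayley--Hamilton theorem, the vectors $A^na_\ell$ span $\R^d$ when $n$ runs over any $d$ consecutive integers.

\begin{lem}\label{lem-rho}
There are $c,\delta>0$ such that for all $\xi,\xi'\in\R^d$:
\begin{itemize}
\item[(i)] $|H(\xi)|\le\exp(-c\rho(\xi)^2)$;
\item[(ii)] $|H(\xi+\xi')-H(\xi)|\le2\pi\rho(\xi')$;
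\item[(iii)] $\sum_{n\in\Z}\rho(B^n\xi)^2\ge\delta$ if $\xi\ne0$.
\end{itemize}
\end{lem}
\begin{proof}
Since $1-\cos2\pi t\ge8\|t\|_\Z^2$ and $a_1=0$,
\[
1-|H(\xi)|^2=\sum_{\ell,\ell'}p_\ell p_{\ell'}\big(1-\cos2\pi\ip\xi{a_\ell-a_{\ell'}}\big)\ge16(\min_\ell p_\ell)^2\rho(\xi)^2.
\]
This gives (i). Part (ii) follows from $|e^{2\pi it}-1|\le2\pi\|t\|_\Z$. On a small ball $|\xi|\le\varepsilon$, the function $\sum_{n=0}^{d-1}\rho(B^{-n}\xi)^2$ equals the positive definite form $\sum_{n=0}^{d-1}\sum_\ell\ip\xi{A^na_\ell}^2$. Every nonzero two-sided $B$-orbit meets the shell $\varepsilon/\|B\|\le|\xi|\le\varepsilon$, and (iii) follows.
\end{proof}

\begin{lem}\label{lem-infty}
If $J\ge1$, the vectors $\eta_1,\dots,\eta_J$ are nonzero and $(n_{j,k})$ is separated, then $\xi_k=\sum_jB^{n_{j,k}}\eta_j$ tends to infinity.
\end{lem}
\begin{proof}
Along a subsequence on which $n_{j,k}$ is the largest exponent, $B^{-n_{j,k}}\xi_k\to\eta_j\ne0$, while $\|B^{-n_{j,k}}\|\to0$.
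\end{proof}

\section{Properties of Pisot vectors}\label{S-pisot}

We use the following theorem of Pisot \cite{Pi} and K\"ornyei \cite{Ko}, in the form given in \cite[Theorem 5.3]{FY}. Below, $\sigma$ denotes an automorphism of $\overline\Q\subset\C$.

\begin{thm}\label{thm-PK}
Let $\beta_1,\dots,\beta_k\in\C$ be distinct and of modulus greater than $1$, and let $Q_1,\dots,Q_k\in\C[x]$ be nonzero. Suppose that $\sum_{n\ge0}\|\sum_jQ_j(n)\beta_j^n\|_\Z^2<\infty$. Then the $\beta_j$ are algebraic integers, and all their other conjugates have modulus less than $1$. Moreover $Q_j\in\Q(\beta_j)[x]$, and $\sigma Q_j=Q_{j'}$ whenever $\sigma\beta_j=\beta_{j'}$.
\end{thm}

Let $\cQ=\bigcup_{q\ge1}q^{-1}\cP$, a vector space over $\Q$. Let $\Omega$ be the set of eigenvalues $\beta$ with $\pi_\beta\cP\ne\{0\}$. Call $D\subset\Omega$ \emph{saturated} if it contains every element of $\Omega$ that is conjugate to an element of $D$.

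\begin{lem}\label{lem-trace}
A vector $\eta\in\R^d$ lies in $\cQ$ if and only if
\begin{equation}\label{e-trace}
\ip{B^n\eta}{a_\ell}=\sum_{\beta\in Z,\ |\beta|>1}Q_{\beta,\ell}(n)\beta^n\qquad(n\in\Z,\ 1\le\ell\le m),
\end{equation}
where $Z$ is a finite Galois-invariant set of algebraic integers, none of modulus $1$, and the $Q_{\beta,\ell}\in\overline\Q[x]$ satisfy $\sigma Q_{\beta,\ell}=Q_{\sigma\beta,\ell}$ for all $\sigma$ and $\beta\in Z$. One can take for $Z$ the set of conjugates of those $\beta$ with $\pi_\beta\eta\ne0$.
\end{lem}
\begin{proof}
For any $\eta$, the sequence $\ip{B^n\eta}{a_\ell}$ is uniquely an exponential polynomial, and the coefficient of $\beta^n$ is given by
\begin{equation}\label{e-Q}
Q_{\beta,\ell}(x)=\ip{e^{xL}\pi_\beta\eta}{a_\ell}.
\end{equation}
By irreducibility these polynomials vanish for all $\ell$ only if $\pi_\beta\eta=0$. If $q\eta\in\cP$, apply Theorem~\ref{thm-PK} for each $\ell$, and define the polynomials of the small conjugates by $Q_{\sigma\beta,\ell}=\sigma Q_{\beta,\ell}$.

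Conversely, assume \eqref{e-trace}. The corresponding sum over all of $Z$ is Galois invariant, and has bounded denominator for $n\ge0$. So there are $q\in\N$ and $\theta<1$ with
\begin{equation}\label{e-near}
\ip{B^n\eta}{a_\ell}=z_{n,\ell}+O(\theta^n),\qquad z_{n,\ell}\in q^{-1}\Z\qquad(n\ge0).
\end{equation}
Hence $q\eta\in\cP$.
\end{proof}

\begin{lem}\label{lem-P}
Let $\eta\in\cQ$.
\begin{itemize}
\item[(i)] $L\eta\in\cQ$, and $\pi_D\eta\in\cQ$ for every saturated $D$.
\item[(ii)] $\ip{L^i\pi_\beta\eta}x\in\overline\Q$ for all $i,\beta$ and every $\Phi$-algebraic $x$.
\item[(iii)] If $\eta\in\cP$, then $\rho(B^n\eta)=O(\theta^{|n|})$ on $\Z$ for some $\theta<1$. Hence $F(\eta)=0$ only if $H(B^n\eta)=0$ for some $n$.
\item[(iv)] If $\eta\in\cP$ and no $\beta$ with $\pi_\beta\eta\ne0$ has a conjugate of modulus less than $1$, then $B^n\eta$ is integral for all large $n$.
\item[(v)] If $\eta$ is integral, then $F(\eta)=|\hmu(\eta)|$.
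\end{itemize}
\end{lem}
\begin{proof}
By \eqref{e-Q}, applying $L$ differentiates the polynomials $Q_{\beta,\ell}$, and applying $\pi_D$ deletes whole Galois orbits. Both resulting vectors are real, so (i) holds. For (ii), note that $\ip{L^i\pi_\beta\eta}{A^na_\ell}=Q_{\beta,\ell}^{(i)}(-n)\beta^{-n}$. If $\eta\in\cP$, the numbers $z_{n,\ell}$ in \eqref{e-near} must be integers for large $n$. Together with the exponential decay of $\|B^{-n}\|$ and Lemma~\ref{lem-rho}(ii), this gives (iii). It also gives (iv), where the error term in \eqref{e-near} is absent. In (v) we have $H(B^n\eta)=1$ for $n\ge0$, and \eqref{e-prod} applies.
\end{proof}

\begin{rem}\label{rem-FY}
A vector of type I exists exactly when $\Phi$ is a generalized Pisot IFS of type I. Indeed, given $\zeta_j$ as in Section~\ref{S-back}, keep those that belong to one conjugacy class with a small conjugate. Their sum is real by \cite[Lemma 3.1]{FY}, and lies in $\cQ$ by Lemma~\ref{lem-trace}. Conversely, project a vector of type I onto one conjugacy class, and apply $L$ as long as the result is nonzero. The components of a suitable integer multiple then serve as the $\zeta_j$.

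If there is no vector of type I, then by Lemma~\ref{lem-P}(iv) and irreducibility the integral vectors form a lattice in $W=\operatorname{span}_\R\cP$, which $B$ maps into itself. If $W\ne\{0\}$, the projection of $\Phi$ onto $W$, written in the dual coordinates, is the largest integral factor of $\Phi$.
\end{rem}

\begin{lem}\label{lem-r}
There is $r\colon\Omega\to\N$, taking equal values on conjugates, such that $\gamma_\kappa=\beta^{r(\beta)}$ depends only on the class $\kappa$ of $\beta$, and:
\begin{itemize}
\item[(i)] if $\kappa$ is special, then $\gamma_\kappa>1$, one of $\gamma_\kappa$ and $\gamma_\kappa+\gamma_\kappa^{-1}$ is an integer, and $\kappa\cap\Omega$ is saturated;
\item[(ii)] otherwise $\gamma_\kappa$ is multiplicatively independent of one of its conjugates.
\end{itemize}
\end{lem}
\begin{proof}
Partition $\Omega$ according to commensurability of the positive numbers $h(\beta)$, and choose $r$ with $r(\beta)h(\beta)$ constant on each part. If $\beta^a=\beta'^{\,b}$, then $r(\beta)/r(\beta')=a/b$, so $\beta^{r(\beta)}/\beta'^{\,r(\beta')}$ is a root of unity. After multiplying $r$ by a suitable integer, all these roots equal $1$ and the first two claims of (i) hold. A special $\gamma_\kappa$ then has no other conjugate outside the unit disc, which gives the third claim.

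Suppose that every conjugate $\gamma'$ of $\gamma=\gamma_\kappa$ satisfies a nontrivial relation $\gamma^a=\gamma'^{\,b}$. Comparing heights gives $|a|=|b|$. So for some $a\ge1$ all conjugates of the algebraic integer $\gamma^a$ lie in $\{\gamma^a,\gamma^{-a}\}$, and $\kappa$ is special. This proves (ii).
\end{proof}

On $E=\pi_\Omega\C^d$ define
\[
\tB=\sum_{\beta\in\Omega}B^{r(\beta)}\pi_\beta,\qquad\tL=\sum_{\beta\in\Omega}r(\beta)L\pi_\beta .
\]
Then $\tL\cQ\subset\cQ$ by Lemma~\ref{lem-P}(i). On $\pi_\kappa E$ we have
\begin{equation}\label{e-tB}
\tB=\gamma_\kappa e^{\tL},\qquad\text{and}\qquad\tL=(\log|\gamma_\kappa|)N\quad\text{if $\kappa$ is not special}.
\end{equation}

\section{Proof of Theorem~\ref{thm-freq}}\label{S-freq}

\begin{proof}[Proof of Theorem~\ref{thm-freq}]
Let $\xi_k$ be as in \eqref{e-form}. Regard $\zeta_k$ as the term of index $0$, with exponent $n_{0,k}=0$, and let $g_k\to\infty$ be the least gap between the exponents. By Lemma~\ref{lem-P}(iii) there is $\theta<1$ such that, for $n\ge0$, the value of $\rho$ at the $j$th term of $B^{-n}\xi_k$ is $O(\theta^{|n-n_{j,k}|})$.

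In each factor $H(B^{-n}\xi_k)$ of \eqref{e-prod}, keep only a term whose exponent is nearest to $n$. By Lemma~\ref{lem-rho}(ii) the changes in the factors sum to $O(\theta^{g_k/2})$. All factors lie in the unit disc, so the product changes by at most this amount. The modulus of the new product consists of $J+1$ blocks, which converge to $|\hmu(\zeta)|,F(\eta_1),\dots,F(\eta_J)$. This proves the first assertion.

For the converse put $\mathcal E(\xi)=\sum_{n\ge0}\rho(B^{-n}\xi)^2$. By Lemma~\ref{lem-rho}(i), $\mathcal E(\xi_k)$ is bounded. We show by induction on $i$ that any sequence with $M:=\limsup\mathcal E(\xi_k)<i\delta$ has a subsequence of the form \eqref{e-form}, with $n_{1,k}>n_{2,k}>\cdots$. The case $i=0$ is vacuous. If some subsequence is bounded, we take $J=0$.

So let $|\xi_k|\to\infty$, and let $n_k$ be the largest $n$ with $|B^{-n}\xi_k|\ge1$. Then $n_k\to\infty$ and $|B^{-n_k}\xi_k|\le\|B\|$. Pass to a subsequence with $B^{-n_k}\xi_k\to\eta\ne0$. For fixed $R$, the terms of $\mathcal E(\xi_k)$ with $|n-n_k|\le R$ have sum tending to $e_R=\sum_{|n|\le R}\rho(B^n\eta)^2$. Hence $e_\infty\le M$, and $\eta\in\cP$.

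Put $\xi_k'=\xi_k-B^{n_k}\eta$. The terms of $\mathcal E(\xi'_k)$ with $|n-n_k|\le R$ tend to $0$. Minkowski's inequality, applied to the other terms, gives
\[
\limsup_k\mathcal E(\xi_k')^{1/2}\le(M-e_R)^{1/2}+(e_\infty-e_R)^{1/2}.
\]
Letting $R\to\infty$ and using Lemma~\ref{lem-rho}(iii), we get $\limsup\mathcal E(\xi'_k)\le M-\delta$. By induction, along a subsequence, $\xi_k'=\sum_{j=2}^JB^{n_{j,k}}\eta_j+\zeta_k$ has the required form. If $J\ge2$, then $B^{-n_{2,k}}\xi_k'\to\eta_2\ne0$, while $B^{-n_k}\xi_k'\to0$. As $\sup_{n\le R}\|B^n\|<\infty$ for each $R$, this forces $n_k-n_{2,k}\to+\infty$. Now take $\eta_1=\eta$ and $n_{1,k}=n_k$.
\end{proof}

\section{Proof of Theorem~\ref{thm-dioph}}\label{S-dioph}

\subsection{Sums of units with small coefficients}
Let $K\subset\C$ be a finite Galois extension of $\Q$. Normalize its absolute values so that the product formula holds and $h(x)=\sum_v\log^+|x|_v$. Let $S$ consist of the infinite places and all places above finitely many primes. We need the following case of a theorem of Evertse.

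\begin{thm}[{\cite[Theorem 2]{Ev}}]\label{thm-Ev}
Let $v\in S$, $q\ge1$ and $\varepsilon>0$. There is $c>0$ such that, for all algebraic integers $x_1,\dots,x_q\in K$ with no vanishing nonempty subsum,
\[
|x_1+\dots+x_q|_v\prod_{i=1}^q\prod_{w\in S}|x_i|_w\ge c\,\big(\max_i|x_i|_v\big)\big(\max_{i,\sigma}|\sigma x_i|\big)^{-\varepsilon}.
\]
\end{thm}

To avoid repeated passage to subsequences, fix a nonprincipal ultrafilter on $\N$. Let $\K$ be the field of sequences in $K$, modulo equality on a set of the ultrafilter. Equations, limits and the symbols $O,o$ for sequences are understood along the ultrafilter, and we often omit the index $k$.

For a real sequence $T\to\infty$ put $\K_T=\{x\in\K:h(x)=o(T)\}$. This is a subfield of $\K$. It is algebraically closed in $\K$, because the height of a root of a monic polynomial exceeds the sum of the heights of the coefficients by at most $\log2$. A \emph{$T$-unit} is a sequence of $S$-units of height $O(T)$. A vanishing sum is \emph{minimal} if no proper nonempty subsum vanishes.

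\begin{lem}\label{lem-unit}
Let $c_1,\dots,c_q\in\K_T^\times$, and let $u_1,\dots,u_q$ be $T$-units.
\begin{itemize}
\item[(i)] If $\sum c_iu_i$ has no vanishing nonempty subsum, then for each $v\in S$ we have $|\sum c_iu_i|_v\ge e^{-o(T)}\max_i|u_i|_v$.
\item[(ii)] If $\sum c_iu_i$ is a minimal vanishing sum, then $u_i/u_j\in\K_T$ for all $i,j$.
\end{itemize}
In particular, $T$-units that are distinct modulo $\K_T^\times$ are linearly independent over $\K_T$.
\end{lem}
\begin{proof}
Multiply the $c_i$ by a common denominator of size $e^{o(T)}$. Multiply the $u_i$ by a common denominator of size $e^{O(T)}$ which is an $S$-unit. This does not affect (i), and it makes $x_i=c_iu_i$ integral. Now $\prod_{w\in S}|x_i|_w\le e^{h(c_i)}$, $\big|\log|c_i|_v\big|\le h(c_i)$ and $|\sigma x_i|\le e^{O(T)}$. As $\varepsilon$ is arbitrary, Theorem~\ref{thm-Ev} gives (i).

For (ii), apply (i) to the sum with the $j$th term omitted. We get $|u_j|_v\ge e^{-o(T)}|u_i|_v$ for all $v\in S$, so $h(u_i/u_j)=o(T)$.
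\end{proof}

The map $u\mapsto(\log|u|_v)_{v\in S}$ sends the $S$-units onto a discrete group, and its kernel is finite. So for multiplicatively independent $S$-units $\gamma,\gamma'$ there is $c>0$ with
\begin{equation}\label{e-indep}
h(\gamma^a\gamma'^{\,b})\ge c(|a|+|b|)\qquad(a,b\in\Z).
\end{equation}

\subsection{A lemma on polynomial coefficients}
For an $S$-unit $\gamma$, let $\K_{T,\gamma}$ be the field generated over $\K_T$ by all $\gamma^s$, where $s$ is an integer sequence with $s=O(T)$.

\begin{lem}\label{lem-disj}
Let $\gamma,\gamma'$ be $S$-units.
\begin{itemize}
\item[(i)] Let $\gamma,\gamma'$ be multiplicatively independent, let $n\to\infty$ be an integer sequence, and put $T=\log n$. Then $n$ is not algebraic over both $\K_{T,\gamma}$ and $\K_{T,\gamma'}$.
\item[(ii)] Let $|\gamma|>1$, let $(n_1,\dots,n_J)$ be separated, and suppose $\sum_iR_i(n_i)\gamma^{n_i}=0$ with fixed $R_i\in K[x]$. If $R_j\ne0$ and $T=\log n_j$, then $n_j$ is algebraic over $\K_{T,\sigma\gamma}$ for every $\sigma$.
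\end{itemize}
\end{lem}
\begin{proof}
(i) Let $s,s'$ run over representatives of the integer sequences that are $O(T)$, modulo those that are $o(T)$. The $\gamma^s$ span a $\K_T$-algebra with fraction field $\K_{T,\gamma}$, and likewise for $\gamma'$. By \eqref{e-indep} and Lemma~\ref{lem-unit}, the products $\gamma^s\gamma'^{\,s'}$ are linearly independent over $\K_T$. The two fields are therefore linearly disjoint over $\K_T$, and hence free \cite[Chapter VIII, \S3]{La}.

Suppose that $n$ is algebraic over both. Choose finite sets $X\subset\K_{T,\gamma}$ and $X'\subset\K_{T,\gamma'}$, each algebraically independent over $\K_T$, with $n$ algebraic over $\K_T(X)$ and over $\K_T(X')$. By freeness, $\K_T(X,X',n)$ has transcendence degree $\#X+\#X'$. If $n$ were transcendental over $\K_T$, this degree would be at most $1+(\#X-1)+(\#X'-1)$. So $n$ is algebraic over $\K_T$, and thus $n\in\K_T$. This contradicts $h(n)=T$.

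(ii) Discard the zero polynomials, and split the sum into minimal vanishing sums. Let $I$ index the one that contains the $j$th term. Put $s_i=n_i-n_j$ and $T'=\max_{i\in I}|s_i|$. Then $T'\to\infty$, since $\#I\ge2$. If $T=o(T')$, then $R_i(n_i)\in\K_{T'}$ for $i\in I$. Lemma~\ref{lem-unit}(ii), applied to $\sum_{i\in I}R_i(n_i)\gamma^{s_i}$, then gives $s_i=o(T')$ for all $i\in I$, which is absurd. Hence $s_i=O(T)$ for $i\in I$, and in particular $s_i\in\K_T$. Thus $n_j$ is a root of
\[
G(x)=\sum_{i\in I}\gamma^{s_i}R_i(x+s_i)\in\K_{T,\gamma}[x].
\]
The coefficient of $G$ in degree $\max_{i\in I}\deg R_i$ is a nonempty sum of terms $c_i\gamma^{s_i}$ with constants $c_i\ne0$. By separation one term dominates, so $G\ne0$. Finally, $\sigma$ acts on $\K$, fixes $n_j$ and carries $\K_{T,\gamma}$ to $\K_{T,\sigma\gamma}$.
\end{proof}

\subsection{Completion of the proof}
\begin{proof}[Proof of Theorem~\ref{thm-dioph}]
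Let $x$ run over a finite set of $\Phi$-algebraic vectors spanning $V^\perp$. By Lemma~\ref{lem-P}(ii) we can choose $K$ containing $\Omega$ and all $\ip{L^i\pi_\beta\eta_j}x$. Choose $S$ so that $\Omega$ consists of $S$-units.

For $\beta\in\Omega$ write $n_j=r(\beta)s_{j,\beta}+b_{j,\beta}$ with $0\le b_{j,\beta}<r(\beta)$. Pass to a subsequence on which each $b_{j,\beta}$ is constant, and each difference of two quotients $s_{j,\beta}$ is constant or tends to $\pm\infty$. Group the quotients with constant differences, and choose a representative $s_g$ of each group $g$. Then $(s_g)$ is separated, and by \eqref{e-tB}
\begin{equation}\label{e-group}
\pi_\kappa\sum_jB^{n_j}\eta_j=\sum_g\gamma_\kappa^{s_g}e^{s_g\tL}w_{\kappa,g}
\end{equation}
for each class $\kappa$ meeting $\Omega$. Here $w_{\kappa,g}\in\pi_\kappa E$ is a fixed $K$-linear combination of the vectors $L^i\pi_\beta\eta_j$. Put $R_{\kappa,g}(t)=\ip{e^{t\tL}w_{\kappa,g}}x\in K[t]$. By hypothesis the sum
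\[
\ip{\xi_k}x=\sum_{\kappa,g}R_{\kappa,g}(s_g)\gamma_\kappa^{s_g}
\]
is bounded. Split its nonzero terms into minimal vanishing sums and a remainder with no vanishing subsum.

The remainder is empty. Otherwise we apply Lemma~\ref{lem-unit}(i) at the place given by $K\subset\C$, with $T$ the largest exponent in the remainder, and find that it is unbounded.

In a minimal vanishing sum, let the term $(\kappa,g)$ have the largest exponent, and put $T=s_g$. For any other term $(\kappa',g')$, Lemma~\ref{lem-unit}(ii) gives $h(\gamma_\kappa^{s_g}\gamma_{\kappa'}^{-s_{g'}})=o(s_g)$. By \eqref{e-indep}, $\gamma_\kappa$ and $\gamma_{\kappa'}$ are multiplicatively dependent. Both have modulus greater than $1$, so $\kappa=\kappa'$. It follows that
\begin{equation}\label{e-class}
\sum_gR_{\kappa,g}(s_g)\gamma_\kappa^{s_g}=0\qquad\text{for every $\kappa$ and every $x$},
\end{equation}
that is, $\pi_\kappa\xi_k\in V_\C$. For special $\kappa$ this is all that \eqref{e-PV} requires.

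Let $\kappa$ be non-special. If some $R_{\kappa,g}$ were nonzero, then \eqref{e-class}, Lemma~\ref{lem-disj}(ii) and Lemma~\ref{lem-r}(ii) would contradict Lemma~\ref{lem-disj}(i). So $\tL^iw_{\kappa,g}\in V_\C$ for all $i$ and $g$. By \eqref{e-tB} and \eqref{e-group}, $N^i\pi_\kappa\xi_k\in V_\C$ for all $i$. Thus $\xi_k\in\cP(V)$ for all $k$ in a set of the ultrafilter.

Finally, suppose no special eigenvalue has a nontrivial Jordan block. For special $\kappa$ the $R_{\kappa,g}$ are then constants. They vanish, since otherwise \eqref{e-class} would have a dominant term. So $R_{\kappa,g}=0$ for all $\kappa,g,x$. Hence $\sum_jB^{n_j}\eta_j\in V$ for every integer tuple $(n_j)$ with the same remainders $b_{j,\beta}$ and the same differences inside each group, because \eqref{e-group} holds for all such tuples. They include $n_j=c_j+t_jn$, where $c_j=n_{j,1}$ and $t_j=n_{j,k}-n_{j,1}$ are taken from our subsequence. For large $k$ the $t_j$ are positive and distinct.
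\end{proof}

\section{Proof of Theorem~\ref{thm-chain}}\label{S-chain}

\subsection{Avoiding the zeros of $H$}
The first lemma uses the differencing argument behind Szemer\'edi's cube lemma.

\begin{lem}\label{lem-zeros}
Let $f(t)=\sum_{i=1}^qc_iz_i^t$ with $c_i,z_i\in\C^\times$, where no $z_i/z_j$ with $i\ne j$ is a root of unity. Then $f$ has at most $4T^{1-2^{1-q}}$ zeros in $\{1,\dots,T\}$.
\end{lem}
\begin{proof}
For $q=1$ there are no zeros. Let $q\ge2$, and let $f$ have $z$ zeros in $\{1,\dots,T\}$. For $s\ge1$, the function $f(t+s)-z_q^sf(t)$ is a sum of the same kind with $q-1$ terms. It vanishes when $t$ and $t+s$ are both zeros of $f$. By induction $\binom z2\le T\cdot4T^{1-2^{2-q}}$, so $z\le1+\sqrt8\,T^{1-2^{1-q}}$.
\end{proof}

\begin{lem}\label{lem-rat}
If $\eta$ is of type I, then each sequence $u(n)=\ip{B^n\eta}{a_\ell-a_{\ell'}}$, $n\in\Z$, takes only finitely many rational values.
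\end{lem}
\begin{proof}
Use Lemma~\ref{lem-trace}, with the set $Z$ specified there. Choose $s\ge1$ so that no quotient of distinct elements of $Z'=\{\beta^s:\beta\in Z\}$ is a root of unity. For each residue $c$ modulo $s$, collecting terms gives
\[
u(sn+c)=\sum_{\gamma\in Z',\ |\gamma|>1}R_\gamma(n)\gamma^n,\qquad\text{where }\sigma R_\gamma=R_{\sigma\gamma}\text{ for all }\gamma\in Z'.
\]
Suppose this is not identically zero, and pick $\gamma_0$ with $|\gamma_0|>1$ and $R_{\gamma_0}\ne0$. As $\eta$ is of type I, some $\sigma$ has $|\sigma\gamma_0|<1$. Then $\sigma(u(sn+c))-u(sn+c)$ is an exponential polynomial in $n$ with roots in $Z'$, in which $(\sigma\gamma_0)^n$ has a nonzero coefficient. By the Skolem--Mahler--Lech theorem, a nonzero exponential polynomial has finitely many zeros in $\Z$ if no quotient of two of its roots is a root of unity. So $u(sn+c)$ is rational for only finitely many $n$.
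\end{proof}

\begin{lem}\label{lem-typeI}
If $\eta_1,\dots,\eta_J$ are of type I, then some integer $n_0\ge1$ satisfies $F(n_0\eta_j)>0$ for all $j$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem-rat} there is $q\in\N$ such that every number $q\ip{B^n\eta_j}{a_\ell-a_{\ell'}}$ is an integer or irrational. Fix $j$ and $n$. Then $H(tqB^n\eta_j)=\sum_\ell p_\ell z_\ell^t$, where each $z_\ell/z_{\ell'}$ either equals $1$ or is not a root of unity. Merging equal $z_\ell$ leaves positive coefficients. By Lemma~\ref{lem-zeros}, this sum vanishes for at most $4T^{1-2^{1-m}}$ values $t\in\{1,\dots,T\}$.

For $t\le T$, Lemmas~\ref{lem-rho}(ii) and~\ref{lem-P}(iii) give $|H(tqB^n\eta_j)-1|=O(T\theta^{|n|})$. So only $O(\log T)$ values of $n$ can produce a zero. Hence $\prod_jF(tq\eta_j)=0$ for only $O(T^{1-2^{1-m}}\log T)=o(T)$ values $t\le T$.
\end{proof}

\subsection{Construction of chains}
\begin{proof}[Proof of Theorem~\ref{thm-chain}]
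Take a nonzero $\eta\in\cP(V)$, of type I if possible. The non-special elements of $\Omega$ form a saturated set $\Omega_0$, and
\[
\eta=\pi_{\Omega_0}\eta+\sum_{\kappa\text{ special}}\pi_\kappa\eta .
\]
Each summand satisfies \eqref{e-PV}, and lies in $\cQ$ by Lemmas~\ref{lem-P}(i) and~\ref{lem-r}(i). Replace $\eta$ by a nonzero summand. For $w\in\cQ$ put $w^{(s)}=\sum_{r(\beta)=s}\pi_\beta w\in\cQ$, so that
\begin{equation}\label{e-split}
\tB^nw=\sum_{s\ge1}B^{sn}w^{(s)}.
\end{equation}

\emph{Case 1: $\eta=\pi_{\Omega_0}\eta$.} By \eqref{e-tB} and \eqref{e-PV}, the nonzero real vector $\tB^k\eta=\sum_sB^{sk}\eta^{(s)}$ lies in $V$ for all $k$.

\emph{Case 2: $\eta=\pi_\kappa\eta$ with $\kappa$ special.} Here $\eta\in V$. Let $\gamma=\gamma_\kappa$, and put $\epsilon=0$ if $\gamma\in\Z$ and $\epsilon=1$ otherwise. Define positive integers
\[
t_0=k,\qquad t_{i+1}=\gamma^{t_i}+\epsilon\gamma^{-t_i}.
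\]
Then $t_{i+1}/t_i\to\infty$ as $k\to\infty$.

Let $w\in\pi_\kappa E$ satisfy $\tL^{i+1}w=0$, and let $c\in\Z$. We claim that $\gamma^{ct_i}w$ is a rational linear combination, not depending on $k$, of vectors
\[
\tB^{\,ct_i+c_{i-1}t_{i-1}+\dots+c_0t_0}\,\tL^qw\qquad(c_0,\dots,c_{i-1}\in\Z,\ q\ge0).
\]
Indeed, \eqref{e-tB} gives
\[
\gamma^{ct_i}w=\tB^{ct_i}e^{-ct_i\tL}w=\tB^{ct_i}w+\sum_{q=1}^i\frac{(-c)^q}{q!}\,\tB^{ct_i}\big(t_i^q\,\tL^qw\big).
\]
This settles $i=0$. For $i,q\ge1$, the number $t_i^q$ is a fixed integer combination of powers $\gamma^{c't_{i-1}}$ with $c'\in\Z$, and $\tL^i(\tL^qw)=0$. The claim follows by induction on $i$.

Apply the claim with $w=\eta$, $i=d$ and $c=1$, and then use \eqref{e-split}. The nonzero vector $\gamma^{t_d}\eta\in V$ becomes $\sum_jB^{n_j}\eta_j$ with fixed $\eta_j\in\cQ$. After collecting terms, the $n_j$ are distinct integer linear forms in $t_0,\dots,t_d$, with positive coefficient of $t_d$. Such forms are separated as $k\to\infty$.

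In both cases, deleting the zero vectors and clearing denominators gives a $V$-chain $(\eta_j)$. By construction, $\pi_\beta\eta_j\ne0$ only if $\pi_\beta\eta\ne0$. So if we started from a vector of type I, every $\eta_j$ is of type I. Lemma~\ref{lem-typeI} then gives the required chain $(n_0\eta_j)$.
\end{proof}

\section{Proofs of Theorems~\ref{thm-exist} and~\ref{thm-main}}\label{S-main}

Let $V$ be algebraic. By Theorem~\ref{thm-freq} and Lemma~\ref{lem-infty}, a $V$-chain with all $F(\eta_j)>0$ makes $P_V\mu$ non-Rajchman. Conversely, suppose that $P_V\mu$ is non-Rajchman. Apply Theorem~\ref{thm-freq} to a sequence in $V$ that tends to infinity and on which $|\hmu|$ is bounded below, and then apply Theorem~\ref{thm-dioph}. We obtain $J\ge1$, nonzero $\eta_j\in\cP$ and a separated sequence with
\begin{equation}\label{e-got}
F(\eta_1)\cdots F(\eta_J)>0,\qquad\xi_k:=\sum_jB^{n_{j,k}}\eta_j\in\cP(V)\quad\text{for all }k.
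\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm-exist}]
If $P_V\mu$ is non-Rajchman, then $\cP(V)\ne\{0\}$ by \eqref{e-got} and Lemma~\ref{lem-infty}. If $\cP(V)\ne\{0\}$, fix a $V$-chain by Theorem~\ref{thm-chain}. By Lemmas~\ref{lem-rho}(ii) and~\ref{lem-P}(iii) there is $R$, independent of $\pb$, such that $F(\eta_j)=0$ only if $H(B^n\eta_j)=0$ for some $|n|\le R$. These are finitely many linear conditions on $\pb$, and each fails at $(1,0,\dots,0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Condition (i) is sufficient by Theorem~\ref{thm-chain}, and (ii) is sufficient by Lemma~\ref{lem-P}(v). From now on assume that (i) fails. Let $D$ be the set of $\beta\in\Omega$ with a conjugate of modulus less than $1$. It is saturated, and it is a union of sets $\kappa\cap\Omega$. So for $\eta\in\cP(V)$, a nonzero multiple of $\pi_D\eta$ lies in $\cP(V)$. As (i) fails, $\pi_D$ vanishes on $\cP(V)$.

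Suppose $P_V\mu$ is non-Rajchman, and take $\eta_j$ as in \eqref{e-got}. Then $\sum_jB^{n_{j,k}}\pi_D\eta_j=0$ for all $k$, so $\pi_D\eta_j=0$ for all $j$ by Lemma~\ref{lem-infty}. By Lemma~\ref{lem-P}(iv)--(v), for large $n$ the vectors $B^n\eta_j$ are integral and $|\hmu(B^n\eta_j)|=F(\eta_j)>0$. They form a $V$-chain, so (ii) holds. In case (b) we use instead the vectors $B^{c_j+t_jn}\eta_j$ from Theorem~\ref{thm-dioph}, which form a linear chain.

It remains to prove (a). Let $B^sW=W$ with $s\ge1$. If $P_V\mu$ is non-Rajchman, then \eqref{e-got} shows that $W\ne\{0\}$ and that $P_W\mu$ is non-Rajchman. This measure is an infinite convolution of discrete measures, so it is of pure type \cite{JW}, and hence singular.

Now let $P_V\mu$ be Rajchman and $W\ne\{0\}$. Applying a high power of $B^s$ to a basis of $W$ taken from $\cP(V)$, we get a basis of integral vectors. Let $\Lambda$ be the lattice it generates. Each nonzero $\eta\in\Lambda$ is by itself a $V$-chain, since $B^{sk}\eta\in W\subset V$. As (ii) fails, $\hmu$ vanishes on $\Lambda\setminus\{0\}$. So the image of $P_W\mu$ in the torus dual to $\Lambda$ is Haar measure, and $P_W\mu$ is absolutely continuous.
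\end{proof}

\section{Proof of Theorem~\ref{thm-undec}}\label{S-undec}

Other undecidable properties of self-affine sets are given in \cite{JK}. We use Kari's \emph{finite tiling problem}. An instance is a set of Wang tiles (unit squares with coloured sides), numbered $0,\dots,q$, where the \emph{blank} tile $0$ has four sides of one colour. In a tiling of $\Z^2$, adjacent sides must have equal colours. A tiling is \emph{finite} if it has at least one, but only finitely many, non-blank tiles. Kari \cite{Ka} proved that the existence of a finite tiling is undecidable.

\begin{proof}[Proof of Theorem~\ref{thm-undec}]
Given the tiles, let $\mathcal R$ be the set of triples $(i,j,l)$ such that $j$ fits to the right of $i$ and $l$ fits above $i$. Choose a prime $b>6q$, and let $B=\operatorname{diag}(b,b^2,b^3)$. Give $u\in\Z/b^s\Z$ the \emph{label} $0$ if $u=0$, and the label $i\in\{1,\dots,q\}$ if $u\equiv\pm i\pmod b$. Other residues have no label. Let $\mathcal A$ be the set of nonzero $u\in\Z^3/B\Z^3$ whose coordinates have labels forming a triple in $\mathcal R$. Then $\mathcal A=-\mathcal A$. Put
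\[
p_a=b^{-6}\Big(1+b^{-6}\sum_{u\in\mathcal A}e^{-2\pi i\ip{B^{-1}u}a}\Big)\qquad(a\in D_b).
\]
These numbers are positive and algebraic, and can be computed from the tiles. By orthogonality of characters they sum to $1$, and for $u\in\Z^3\setminus B\Z^3$,
\begin{equation}\label{e-mask}
H(B^{-1}u)\ne0\iff(u\bmod B\Z^3)\in\mathcal A.
\end{equation}

There is no vector of type I, and the integral vectors form $\Z^3$. Consider a relation $\sum_tB^{tk}\eta(t)\in V$, valid for all $k$, with finitely many $\eta(t)\ne0$. The coefficient of $b^{xk}$ in the $s$th coordinate is the $s$th coordinate of $\eta(x/s)$. The relation says that this number $u(x)$ does not depend on $s$. Rational values of $t$ can be made integral by a dilation. So by Theorem~\ref{thm-main}(b), $P_V\mu$ is non-Rajchman if and only if some nonzero, finitely supported $u\colon\Q_{>0}\to\Z$ satisfies
\begin{equation}\label{e-u}
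\hmu\big(u(t),u(2t),u(3t)\big)\ne0\qquad\text{for all }t\in\Q_{>0}.
\end{equation}
We show that such a $u$ exists exactly when there is a finite tiling.

Let $c\colon\Z^2\to\{0,\dots,q\}$ be a finite tiling. Put $u(2^i3^j)=c(i,j)$, and $u=0$ elsewhere. Each nonzero triple $\eta$ in \eqref{e-u} lies in $\mathcal R$, so $H(\eta)=1$, and $H(B^{-1}\eta)\ne0$ by \eqref{e-mask}. For $n\ge2$ and $a\in D_b$ we have $0\le\ip{B^{-n}\eta}a\le3q/b<1/2$. The terms of $H(B^{-n}\eta)$ thus lie in an open half-plane, and $H(B^{-n}\eta)\ne0$. Hence \eqref{e-u} holds.

Conversely, let $u$ satisfy \eqref{e-u}. Let $v$ be the $b$-adic valuation, with $v(0)=\infty$, and put $w=\min_xv(u(x))/x$. Call $x$ \emph{minimal} if it attains this minimum. For minimal $x$, let $c(x)$ be the label of $b^{-v(u(x))}u(x)$ modulo $b$; we check below that it has one. For other $x$ let $c(x)=0$. We claim that
\begin{equation}\label{e-tile}
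(c(t),c(2t),c(3t))\in\mathcal R\qquad\text{for all }t.
\end{equation}
This is clear if none of $t,2t,3t$ is minimal. Otherwise put $n=\lfloor wt\rfloor\ge0$ and $\eta=B^{-n}(u(t),u(2t),u(3t))$. Its coordinates satisfy $v(\eta_s)\ge s(wt-n)$, with equality exactly when $st$ is minimal. So $\eta\in\Z^3$, and $v(\eta_s)<s$ when $st$ is minimal. In particular $\eta\notin B\Z^3$.

Now $H(B^{-1}\eta)$ is a factor of the product in \eqref{e-u}. By \eqref{e-mask}, $\eta$ reduces to an element of $\mathcal A$. A labelled coordinate with $v(\eta_s)<s$ has $v(\eta_s)=0$, so $wt=n$. Thus $st$ is minimal exactly when $\eta_s$ has a nonzero label, and in all cases the label of $\eta_s$ is $c(st)$. This shows that $c$ is well defined, and proves \eqref{e-tile}. For a minimal $x_0$, the map $(i,j)\mapsto c(2^i3^jx_0)$ is then a finite tiling.
\end{proof}

\section{Examples}\label{S-ex}

Let $e_1,e_2,\dots$ be the standard basis vectors, and let $U=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. The first example shows the role of the special eigenvalues.

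\begin{exmp}\label{ex-jordan}
Let $\beta>1$ be irrational. The law of $\sum_{n\ge1}\pm n\beta^{-n}$, with independent fair signs, is non-Rajchman if and only if $\beta$ is a quadratic unit.
\end{exmp}
\begin{proof}[Justification]
Take $A=\beta^{-1}U$, $a_1=0$, $a_2=e_2$ and $V=\R e_1$. Since $A^ne_2=\beta^{-n}(n,1)$, the law in question is an affine image of $P_V\mu$. The line $V$ is algebraic, because $V^\perp=\R a_2$. By Lemma~\ref{lem-trace}, $\cP=\{0\}$ unless $\beta$ is a Pisot number. In that case $\ip{B^ne_1}{a_2}=-n\beta^n$, so $e_1$ is a Pisot vector of type I. As $Le_1=-e_2\notin V$, we have $e_1\in\cP(V)$ if $\beta$ is special, and $\cP(V)=\{0\}$ otherwise.

All other conjugates of a special Pisot number have modulus $1/\beta$. Its norm is a nonzero integer, so an irrational special Pisot number is a quadratic unit. Conversely, a quadratic unit $\beta>1$ is a Pisot number with $\beta^2+\beta^{-2}\in\Z$. Now apply Theorems~\ref{thm-exist} and~\ref{thm-main}.
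\end{proof}

The second example shows that the hypothesis in Theorem~\ref{thm-main}(a) is needed.

\begin{exmp}\label{ex-sing}
Let $A=\operatorname{diag}(U/2,U/3)$ on $\R^4$. Take the translations $(0,\epsilon,0,\epsilon')$ with $(\epsilon,\epsilon')=(0,0),(0,1),(1,1),(1,2)$, and the weights $\frac13,\frac16,\frac16,\frac13$. Let $V=\operatorname{span}(e_1,e_3)$. Then $W=V$, and $P_V\mu$ is singular and Rajchman.
\end{exmp}
\begin{proof}[Justification]
Both eigenvalues of $B$ are special, and $e_1,e_3$ are integral, so $W=V$. The measure $P_V\mu$ is the law of $\sum_nn(\epsilon_n2^{-n},\epsilon'_n3^{-n})$. Its support is covered by $4^n$ rectangles of area $O(n^26^{-n})$, so it is singular.

There is no vector of type I. Let $\eta_j=(x_j,y_j,x_j',y_j')$ be a $V$-chain of integral vectors. Its entries are rational, and along a separated sequence
\[
\sum_j(y_j-n_jx_j)2^{n_j}=0,\qquad\sum_j(y'_j-n_jx'_j)3^{n_j}=0.
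\]
By Lemma~\ref{lem-disj}, applied to the numbers $2$ and $3$, no $j$ has both $(x_j,y_j)\ne0$ and $(x'_j,y'_j)\ne0$. We may assume that $n_1$ is the largest exponent. Then $x_1=x_1'=0$, since otherwise one of the sums has a dominant term. So $\eta_1$ is a nonzero integer multiple of $e_2$ or $e_4$. The second and fourth marginals of $\mu$ are uniform on $[0,2]$ and $[0,3]$, so $\hmu(\eta_1)=0$. By Theorem~\ref{thm-main}, $P_V\mu$ is Rajchman.
\end{proof}

The last example is due to Nazarov, Peres and Shmerkin \cite{NPS}. It shows that Theorem~\ref{thm-exist} fails for non-algebraic subspaces.

\begin{exmp}
Let $A=\operatorname{diag}(1/3,1/4)$, with translations $\{0,1\}^2$ and equal weights, and let $V=\R(1,s)$ with $s>0$. Then $\cP(V)=\{0\}$, yet $P_V\mu$ is non-Rajchman for a dense $G_\delta$ set of $s$.
\end{exmp}
\begin{proof}[Justification]
The eigenvalues $3$ and $4$ lie in different classes, so $\cP(V)=\{0\}$. By Baire's theorem, for a dense $G_\delta$ set of $s$ there are $n_k,n_k'\to\infty$ with $s3^{n_k}-4^{n'_k}\to0$. Then $3^{n_k}(1,s)=B^{n_k}e_1+B^{n'_k}e_2+o(1)$, with separated exponents. By Theorem~\ref{thm-freq}, $|\hmu|$ tends to $F(e_1)F(e_2)>0$ along this sequence.
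\end{proof}

\end{document}
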